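# Exact Bounds and a Sum Rule for Surface Acoustic Waves Coupled to a Two Dimensional Electron Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity shift and attenuation of a surface acoustic wave (SAW) by a two dimensional electron gas (2DEG) are usually obtained from a relaxation formula valid to lowest order in the piezoelectric coupling. This paper treats the coupling exactly, for an arbitrarily layered anisotropic crystal containing any number of electron layers. Let $\omega_s$ and $\omega_o$ be the frequencies of the lowest mode when the layers are perfectly conducting and insulating, and let $\Omega$ be the threshold of the remaining modes. If $\omega_o^2<\omega_s\Omega$ and $\omega_o<(1+\sqrt2)\omega_s$, there is exactly one SAW for all resistive or capacitive conductivities. It lies in an explicit region fixed by these three frequencies, and both the region and the first condition are optimal. The damping rate obeys $\int\Gamma\,d\ln\sigma=\frac{\pi}{2}(\omega_o-\omega_s)$ with no correction at any order. For AlGaAs, a renormalized relaxation formula is shown to give $\sigma$ with relative error below $5\times10^{-5}$ at every depth of the 2DEG.

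## I. Introduction

A conducting sheet in the electric field of a piezoelectric SAW slows the wave and damps it. Since the work of Ingebrigtsen [1], both effects have been described by

$$
\frac{\Delta v}{v}-\frac{i\kappa}{q}=\frac{\alpha^2/2}{1+i\sigma/\sigma_m}. \tag{1}
$$

Here $\Delta v$ is measured from the velocity with a perfectly conducting sheet, $\kappa$ is the attenuation coefficient, and $\sigma$ is the longitudinal conductivity at wavevector $q$ and frequency $\omega=vq$. This formula underlies SAW measurements on 2DEGs [2,3]. Simon [4] calculated $\alpha$ and $\sigma_m$ for a 2DEG buried in a homogeneous AlGaAs crystal. Others have included the deformation potential [5] and an air gap [6].

These results are of lowest order in the coupling and come with no error estimate. Ref. [4] also leaves open how well they describe real multilayers. The question matters more in devices made from strong piezoelectrics, whose analytic theories rest on overlaps of uncoupled modes [7,8]. Roberts and Eichenfield [9] recently solved the coupled equations by finite elements. They found that in layered structures the perturbative formulas fit only with modified parameters that are hard to predict. A numerical solution describes one structure at a time, and here we ask what is true of all layered structures at any coupling.

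At a given $q$, let $\omega_s$ and $\omega_o$ be the frequencies of the lowest mode with the electron layers shorted ($\sigma=\infty$) and open ($\sigma=0$). Let $\Omega$ be the bottom of the rest of the shorted spectrum, or any lower bound on it. Suppose that

$$
\omega_o^2<\omega_s\Omega,\qquad \omega_o<(1+\sqrt2)\,\omega_s. \tag{2}
$$

We show that for all resistive or capacitive conductivities there is exactly one solution with $\operatorname{Re}\omega>0$ and $|\omega|<\omega_s\Omega/\omega_o$. It satisfies $\omega_s\le|\omega|\le\omega_o$, and its damping rate $\Gamma=-\operatorname{Im}\omega$ obeys

$$
\Gamma^2\le\frac{(|\omega|^2-\omega_s^2)(\omega_o^2-|\omega|^2)(\Omega^2-|\omega|^2)}{4\,(\omega_s^2\Omega^2-\omega_o^2|\omega|^2)}. \tag{3}
$$

Neither Eq. (3) nor the first condition in Eq. (2) can be improved. Although the shape of the attenuation peak depends on the structure, its area does not:

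$$
\int_0^\infty\Gamma(\sigma)\,\frac{d\sigma}{\sigma}=\frac{\pi}{2}\,(\omega_o-\omega_s). \tag{4}
$$

For one layer we also obtain an exact form of Eq. (1), with explicit bounds on its departure from the usual one.

Several ingredients are old. Describing a piezoelectric by an effective permittivity is standard [1,10], and the pole expansion of a lossless response goes back to Foster [11]. In vibration control, the path of a shunted mode in the complex plane is known exactly for a single mode [12,13] and approximately when other modes are present [14,15]. Quadratic forms have been used to enclose damped spectra [16], and extremal responses with few poles are familiar from the theory of composites [17]. To first order, Eq. (4) is the classical area of a Debye peak [18], and our contour argument is of Bode's type [19]. To our knowledge, the optimal region and condition, the exactness of Eq. (4), and the error bounds are new.

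As in Ref. [4], the model is linear and quasistatic, the lattice is lossless, and the electrons couple to it only through the electric potential.

In section II the response of the lattice is written as a spectral integral. Section III derives the exact dispersion relation. Section IV proves Eq. (3) and its optimality, and section V proves the sum rule. Section VI treats spatial attenuation at fixed frequency, and section VII applies the results to AlGaAs. Section VIII discusses their use and limits. The appendix constructs layered media that approach the bounds.

## II. Response Functions

We use SI units, take all fields proportional to $e^{i(qx-\omega t)}$, and write $\lambda=\omega^2$. Until section VI, $q$ is real and positive.

The crystal fills $z>0$. Its density $\rho$, stiffness $\mathsf c$, piezoelectric tensor $\mathsf e$ and permittivity $\boldsymbol\epsilon$ are arbitrary bounded functions of $z$, with $\rho$, $\mathsf c$ and $\boldsymbol\epsilon$ uniformly positive. A permittivity is also given for $z<0$, and grounded gates are allowed.

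There are $N$ electron layers. Layer $j$ carries charge $n_j$ per unit area with a fixed profile $w_j(z)$, which is a delta function for a thin 2DEG. It responds to the potential $f_j=\int w_j\phi\,dz$. The profiles are assumed linearly independent away from the gates.

For displacements $u,u'$ with strains $S,S'$ and potentials $\phi,\phi'$, define

$$
\begin{aligned}
m(u',u)&=\int\rho\,u'^*\!\cdot u\,dz, & c(u',u)&=\int S'^*\!:\mathsf c:S\,dz,\\
\epsilon(\phi',\phi)&=\int(\nabla\phi')^*\!\cdot\boldsymbol\epsilon\cdot\nabla\phi\,dz, & e(\phi',u)&=\int(\nabla\phi')^*\!\cdot\mathsf e:S\,dz .
\end{aligned} \tag{5}
$$

We write $c[u]=c(u,u)$, and similarly for the other forms. All fields have finite energy, and by Korn's inequality $c[u]^{1/2}$ is equivalent to the $H^1$ norm. A polarization that is decoupled from $\phi$ by symmetry is omitted.

The wave equation and Gauss's law, including all surface and interface conditions, state that for all $u'$ and $\phi'$

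$$
c(u',u)+e(\phi,u')^*=\lambda\,m(u',u), \tag{6}
$$

$$
\epsilon(\phi',\phi)-e(\phi',u)=f'^\dagger n. \tag{7}
$$

Current conservation gives

$$
n=-\frac{iq^2}{\omega}\,\sigma f, \tag{8}
$$

where $\sigma$ is the $N\times N$ matrix of longitudinal conductivities. The strength of the coupling is measured by $k^2$, the supremum over $z$ of the largest eigenvalue of $\boldsymbol\epsilon^{-1}\mathsf e\,\mathsf c^{-1}\mathsf e^T$. By the Cauchy–Schwarz inequality,

$$
|e(\phi,u)|^2\le k^2\,\epsilon[\phi]\,c[u]. \tag{9}
$$

We now eliminate the lattice. Let $\chi_j$ be the electrostatic potential in the clamped crystal when $f_j=1$ and the other layers are grounded. It is $\epsilon$-orthogonal to all potentials with $f=0$. The clamped capacitance matrix $(C_\infty)_{jl}=\epsilon(\chi_j,\chi_l)$ is positive definite.

Write $\phi=\phi_0+\sum_jf_j\chi_j$. Equation (7) with $f'=0$ determines $\phi_0=Pu$ as a linear function of $u$. With $b_j(u)=e(\chi_j,u)$, the remaining equations are

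$$
c_s(u',u)-\lambda\,m(u',u)=-b(u')^\dagger f,\qquad n=C_\infty f-b(u). \tag{10}
$$

Here $c_s[u]=c[u]+\epsilon[Pu]$ is the stiffness of the shorted structure.

We assume that the lowest normalized mode $u_s$ of $c_s$ is simple, with eigenvalue $\lambda_s=\omega_s^2$, and that $g=b(u_s)\ne0$. The rest of the spectrum lies in $[\Lambda,\infty)$, where $\Lambda=\Omega^2$. Expand $u$ in the shorted modes and let $A$ be the amplitude of $u_s$. Then

$$
(\lambda-\lambda_s)A=g^\dagger f,\qquad n=D(\lambda)f-gA, \tag{11}
$$

$$
D(\lambda)=C_\infty+\int_\Lambda^\infty\frac{dM(t)}{t-\lambda}. \tag{12}
$$

The positive matrix measure $M$ is the spectral measure of $b$. A mode $u_t$ with eigenvalue $t$ contributes $b(u_t)b(u_t)^\dagger$ to it, and the continuum of bulk waves is included. The integral converges because $b$ is bounded in the energy norm. The full response is $n=C(\lambda)f$, with

$$
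C(\lambda)=D(\lambda)+\frac{gg^\dagger}{\lambda_s-\lambda}. \tag{13}
$$

Equation (9) has two consequences that we will need. First, $f^\dagger[C(0)-C_\infty]f$ is the maximum over $u$ of $|f^\dagger b(u)|^2/c_s[u]$. Since $c_s\ge c$,

$$
C(0)\le(1+k^2)\,C_\infty. \tag{14}
$$

Second, $c_s[u]-c[u]$ is the maximum of $|e(\phi,u)|^2/\epsilon[\phi]$ over potentials with $f=0$. The stiffness $c_o$ of the open structure is obtained by maximizing over all potentials, so

$$
c\le c_s\le c_o\le(1+k^2)\,c. \tag{15}
$$

By the min–max principle, $\omega_o^2\le(1+k^2)\omega_s^2$, and $\Lambda$ may be taken from the purely elastic problem. In particular, the second condition in Eq. (2) is automatic when $k^2<4.8$.

## III. Induced Frequency Shift

We call the conductivity *relaxational* if

$$
i\sigma+(i\sigma)^\dagger\ge0. \tag{16}
$$

For independent layers this means $\operatorname{Im}\sigma_j\le0$. The conductivity may depend analytically on $\omega$, provided that Eq. (16) holds throughout the half disk $H=\{\operatorname{Re}\omega>0,\ |\omega|<\Omega\}$. Real conductivities, diffusive screening and sums of Debye relaxations all qualify.

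For real $t$,

$$
\operatorname{Re}\frac{\omega}{t-\omega^2}=\frac{(t-|\omega|^2)\operatorname{Re}\omega}{|t-\omega^2|^2}. \tag{17}
$$

Hence $\omega D+iq^2\sigma$ has a positive definite Hermitian part in $H$ and is invertible there. Equations (8) and (11) then have a nonzero solution if and only if

$$
\omega^2-\omega_s^2=g^\dagger\left[D(\omega^2)+\frac{iq^2\sigma}{\omega}\right]^{-1}g. \tag{18}
$$

The right side is $\omega$ times a number with positive real part, so $\omega\ne\omega_s$ for finite $\sigma$.

At $\sigma=0$ the problem is self-adjoint and $\lambda$ is real. The right side of Eq. (18) is then positive and nonincreasing for $\lambda<\Lambda$. There is therefore only one root, $\lambda_o=\omega_o^2$. It is simple and satisfies

$$
\lambda_o-\lambda_s=g^\dagger D(\lambda_o)^{-1}g. \tag{19}
$$

For one layer, Eq. (19) can be used to eliminate $|g|^2$ from Eq. (13). This gives

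$$
C(\lambda)=C_\infty B(\lambda)\,\frac{\lambda-\lambda_o}{\lambda-\lambda_s},\qquad
B(\lambda)=1+\frac1{C_\infty}\int_\Lambda^\infty\frac{t-\lambda_s}{t-\lambda_o}\,\frac{dM(t)}{t-\lambda}. \tag{20}
$$

The dispersion relation $C+iq^2\sigma/\omega=0$, which holds for any complex $\sigma$, becomes

$$
\frac{\omega^2-\omega_s^2}{\omega_o^2-\omega_s^2}=\frac1{1+i\sigma/\sigma_m},\qquad
\sigma_m=\frac{\omega C_\infty}{q^2}\,B(\omega^2). \tag{21}
$$

This is the exact form of Eq. (1). In the geometry of Ref. [4] one has $C_\infty=2\epsilon_{\rm eff}q$, and setting $B=1$ gives the value of $\sigma_m$ found there. To lowest order $\alpha^2=|g|^2/\lambda_sC_\infty$, where $g/C_\infty$ is the unscreened potential of the wave at the 2DEG.

All of the other modes enter through $B$, and their total weight is limited. Set $L=B(0)-1\ge0$. Equations (14) and (20) give

$$
L\le(1+k^2)\frac{\lambda_s}{\lambda_o}-1\le k^2-\left(1-\frac{\lambda_s}{\lambda_o}\right). \tag{22}
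$$

Take $|\lambda|<\Lambda$. Then $\operatorname{Re}B\ge1$. The functions $t/(t-\lambda_s)$ and $t/[(t-|\lambda|)(t-\lambda_s)]$ decrease for $t\ge\Lambda$, so

$$
1\le B(\lambda_s)\le1+\frac{L\Lambda}{\Lambda-\lambda_s},\qquad
|B(\lambda)-B(\lambda_s)|\le\frac{L\Lambda\,|\lambda-\lambda_s|}{(\Lambda-|\lambda|)(\Lambda-\lambda_s)}. \tag{23}
$$

To make the second bound uniform in $\sigma$, we must find where the root lies.

## IV. Bounds on the Attenuation

We return to $N$ layers with relaxational conductivity and assume Eq. (2). Let $\omega\in H$ be a solution with layer potentials $f\neq0$. Write $R=|\omega|^2$ and $d\mu=f^\dagger dM f$.

Since $(\omega C+iq^2\sigma)f=0$, Eq. (16) gives $\operatorname{Re}(\omega f^\dagger Cf)\le0$. Dividing by $\operatorname{Re}\omega$ and using Eq. (17), we find

$$
J\equiv f^\dagger C_\infty f-\frac{(R-\lambda_s)\,|g^\dagger f|^2}{|\lambda-\lambda_s|^2}+\int_\Lambda^\infty\frac{(t-R)\,d\mu}{|t-\lambda|^2}\le0. \tag{24}
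$$

This requires $R>\lambda_s$. The Cauchy–Schwarz inequality and Eq. (19) bound the middle term:

$$
|g^\dagger f|^2\le(\lambda_o-\lambda_s)\left[f^\dagger C_\infty f+\int_\Lambda^\infty\frac{d\mu}{t-\lambda_o}\right]. \tag{25}
$$

For one layer this is an equality.

Now define

$$
G(t)=4\Gamma^2(\lambda_st-\lambda_oR)-(R-\lambda_s)(\lambda_o-R)(t-R). \tag{26}
$$

Using $|t-\lambda|^2=(t-R)^2+4t\Gamma^2$, one checks by expansion that

$$
(t-\lambda_o)(t-R)|\lambda-\lambda_s|^2-(\lambda_o-\lambda_s)(R-\lambda_s)|t-\lambda|^2=(t-\lambda_s)\,G(t).
$$

Inserting Eq. (25) into Eq. (24) therefore gives

$$
|\lambda-\lambda_s|^2J\ \ge\ G'\,f^\dagger C_\infty f+\int_\Lambda^\infty\frac{(t-\lambda_s)\,G(t)}{(t-\lambda_o)\,|t-\lambda|^2}\,d\mu, \tag{27}
$$

where $G'=4\Gamma^2\lambda_s-(R-\lambda_s)(\lambda_o-R)$ is the slope of $G$.

The essential point is that $G$ is linear in $t$, with $G(R)=-4\Gamma^2R(\lambda_o-\lambda_s)\le0$. If $G(\Lambda)$ were positive, then $G'$ would be positive and $G$ would be positive on all of $[\Lambda,\infty)$. Equation (27) would give $J>0$, contradicting Eq. (24). Thus $G(\Lambda)\le0$, that is,

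$$
4\Gamma^2(\lambda_s\Lambda-\lambda_oR)\le(R-\lambda_s)(\lambda_o-R)(\Lambda-R). \tag{28}
$$

Put $R_*=\lambda_s\Lambda/\lambda_o$. By Eq. (2), $\lambda_o<R_*<\Lambda$. For $R<R_*$ the left side of Eq. (28) is nonnegative, which forces $R\le\lambda_o$. This proves Eq. (3).

The ratio $(\Lambda-R)/(\lambda_s\Lambda-\lambda_oR)$ decreases with $\Lambda$. For $R<\lambda_o$ we may therefore replace $\Lambda$ by the smaller value $\lambda_o^2/\lambda_s$, obtaining

$$
\frac{\Gamma^2}{R}<\frac{(R-\lambda_s)(\lambda_o^2-\lambda_sR)}{4\lambda_s\lambda_oR}\le\frac{(\lambda_o-\lambda_s)^2}{4\lambda_s\lambda_o}. \tag{29}
$$

The last expression is less than one by the second condition in Eq. (2). All solutions in the open half disk $\{\operatorname{Re}\omega>0,\ R<R_*\}$ thus lie in a fixed compact subset of it.

We can now count the solutions. Surround this subset by a contour inside the half disk, and scale $\sigma$ continuously to zero. Both sides of Eq. (18) remain analytic and no root crosses the contour. By the argument principle, the number of roots equals its value at $\sigma=0$. *There is therefore exactly one SAW, and it is a simple root.* For frequency independent $\sigma$ of one layer, it moves continuously from $\omega_o$ to $\omega_s$ as $\sigma$ goes from $0$ to $\infty$.

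For one layer with real $\sigma$ there is also a lower bound. In this case $J=0$ and Eq. (27) is an equality. If $G'$ were negative, $G$ would be negative on $[\Lambda,\infty)$ and we would have $J<0$. Hence

$$
\Gamma^2\ge\frac{(|\omega|^2-\omega_s^2)(\omega_o^2-|\omega|^2)}{4\omega_s^2}. \tag{30}
$$

Equations (3) and (30) replace the semicircle that Eq. (1) traces as $\sigma$ varies. Evaluating Eq. (30) where the root passes $R=\omega_s\omega_o$, and using Eq. (29), we bracket the peak damping:

$$
\frac{\omega_o-\omega_s}{2\omega_s}\ \le\ \max_{\sigma>0}\frac{\Gamma}{|\omega|}\ <\ \frac{\omega_o^2-\omega_s^2}{2\omega_s\omega_o}. \tag{31}
$$

The left side is the single mode result [13]. The other modes can only raise the peak, and at weak coupling they can at most double it.

To see that these bounds are optimal, take $N=1$ and let $M$ be a single atom of weight $W$ at $t=\Lambda$, with $g$ fixed by Eq. (19). The appendix shows that layered media approach every such response. Equation (27) with $f=1$ becomes

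$$
|\lambda-\lambda_s|^2J=C_\infty G'+\frac{W(\Lambda-\lambda_s)\,G(\Lambda)}{(\Lambda-\lambda_o)\,|\Lambda-\lambda|^2}. \tag{32}
$$

At any point with $\Gamma>0$ strictly between the curves (3) and (30), we have $G'>0>G(\Lambda)$. Some $W>0$ then makes $J=0$. The imaginary part of $\omega C$ has the sign of $\operatorname{Im}\omega$, so this point is the SAW frequency for a real positive $\sigma$. Thus the whole region between the curves is needed. The lower limit in Eq. (31) is reached at $W=0$. The upper limit is approached by letting $\Lambda\to\lambda_o^2/\lambda_s$ and then $R\to\lambda_o$.

The condition $\omega_o^2<\omega_s\Omega$ is optimal as well. If the inequality is reversed, with $\omega_o<\Omega$, then $\lambda_s<R_*<\lambda_o$. On the arc $R=R_*$, the value $G(\Lambda)$ is a negative constant. For large $W$, Eq. (32) gives $J<0$ on the entire arc, so no real $\sigma$ has a solution there. No branch of oscillating solutions then joins $\omega_o$ to $\omega_s$.

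Finally, we complete the error estimate of section III. Let

$$
\gamma=\frac{\lambda_s(\Lambda-\lambda_o)}{\lambda_s\Lambda-\lambda_o^2}\ge1 .
$$

Since $(\Lambda-R)/(\lambda_s\Lambda-\lambda_oR)$ increases with $R$, Eq. (3) gives $4\lambda_s\Gamma^2\le\gamma(R-\lambda_s)(\lambda_o-R)$. Hence $|\lambda-\lambda_s|^2=(R-\lambda_s)^2+4\lambda_s\Gamma^2\le\gamma(\lambda_o-\lambda_s)^2$. Equation (22) gives $L(1-\lambda_s/\lambda_o)\le k^4/4$, so Eq. (23) yields

$$
\left|\frac{B(\lambda_s)}{B(\lambda)}-1\right|\le\frac{\sqrt\gamma\,k^4}{4}\,\frac{\Lambda\lambda_o}{(\Lambda-\lambda_o)^2}. \tag{33}
$$

This bounds the relative error in $\sigma$ made by using Eq. (21) with the constant $B(\lambda_s)$. It holds for every relaxational $\sigma$.

## V. Sum Rule

Let $\sigma_0$ be a constant positive definite matrix, such as a diagonal matrix of layer conductivities. Set $\sigma=-i\tau\sigma_0$ with $\operatorname{Re}\tau\ge0$. The real conductivity $x\sigma_0$ corresponds to $\tau=ix$.

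The SAW is a unique simple root, so $\omega(\tau)$ is analytic on the closed half plane. Since $D(\lambda^*)=D(\lambda)^\dagger$, uniqueness also gives $\omega(\tau^*)=\omega(\tau)^*$. In particular, $\omega$ is real for real $\tau$. Equation (18) shows that $\omega=\omega_o+O(\tau)$ at small $\tau$ and $\omega=\omega_s+O(1/\tau)$ at large $\tau$.

Integrate $[\omega(\tau)-\omega_s]/\tau$ around the sector $0<\arg\tau<\psi$, with $\psi\le\pi/2$, and take the imaginary part. The real axis and the large arc contribute nothing. The small arc around the origin contributes $-\psi(\omega_o-\omega_s)$. Hence

$$
\int_0^\infty\Gamma\big|_{\tau=xe^{i\psi}}\,\frac{dx}{x}=\psi\,(\omega_o-\omega_s). \tag{34}
$$

Here $\psi$ is the loss angle of the conductivity, and $\psi=\pi/2$ gives Eq. (4). With several layers the attenuation may have several peaks, but their total area is still given by Eq. (34).

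The same analyticity determines the entire response. Write Cauchy's formula for $\omega(\tau)-\omega_s$ along the imaginary axis, and add the corresponding integral for the point $-\tau$, which vanishes. Only the part of $\omega(ix)$ that is odd in $x$ survives, leaving

$$
\omega(\tau)=\omega_s+\frac2\pi\int_0^\infty\frac{x\,\Gamma(x)\,dx}{x^2+\tau^2},\qquad\operatorname{Re}\tau>0. \tag{35}
$$

Here $\Gamma(x)$ is the damping at real conductivity $x\sigma_0$. This is a Kramers–Kronig relation in the conductivity. The damping at real $\sigma$ fixes both the frequency shift and the damping at complex $\sigma$, without reference to any material constant.

## VI. Fixed Frequency

Delay line experiments fix a real $\omega$ and measure a complex $q$, with $\kappa=\operatorname{Im}q$. We now prove the corresponding results under a condition that is explicit but not optimal. The mode need not be the lowest one. The conductivity is relaxational and is taken to be independent of $q$.

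Suppose that at wavevector $q_0$ the purely elastic structure has a simple mode $u_0$ of frequency $\omega$, with phase velocity $v$ and group velocity $v_g>0$. Suppose also that all other points $t$ of its spectrum satisfy $|1-\omega^2/t|\ge\Theta$.

Continue the forms (5) to $q=q_0(1+\delta)$ as polynomials in $q$, and measure fields in the norms $c[u]^{1/2}$ and $\epsilon[\phi]^{1/2}$ at $q_0$. The strain and the potential gradient acquire terms linear in $\delta$. Choose $a\ge1$ so that the energy norms of these terms are at most $a|\delta|$ times the norms of the fields. For the lowest mode and isotropic permittivities one may take $a=v_{\max}/v$. Here $v_{\max}^2$ is the largest eigenvalue of $\mathsf c_{xjxl}/\rho$ over all depths.

Let $|\delta|\le r$ and $h=(1+ar)^2-1<\frac12$. The elastic and dielectric forms change by at most $h$ in norm, and the piezoelectric forms have norm at most $k(1+h)$.

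Insert Eq. (8) into Eq. (7) and multiply by $|q|^2/q^2$. By Eq. (16) the conductivity term has a nonnegative real part. The dielectric term has real part at least $(1-2r^2-h)\epsilon[\phi]\ge(1-2h)\epsilon[\phi]$. The potential can therefore be eliminated for every $\sigma$, and it adds to the stiffness a term of norm at most

$$
k_1^2=\frac{k^2(1+h)^2}{1-2h}.
$$

The total perturbation of the elastic problem at $q_0$ has norm at most $p=h+k_1^2$. If $p<\Theta$, the component of $u$ orthogonal to $u_0$ can be eliminated in turn. What remains is a scalar analytic equation $\Delta(q)=0$.

Normalize $c[u_0]=1$. By the Hellmann–Feynman theorem, the part of $c[u_0]$ linear in $\delta$ is $2\delta v_g/v$. Thus $\Delta-2\delta v_g/v$ is bounded in modulus by the left side of the condition

$$
a^2r^2+k_1^2+\frac{p^2}{\Theta-p}<\frac{2r\,v_g}{v}. \tag{36}
$$

When Eq. (36) holds, Rouché's theorem gives exactly one root $q$ with $|\delta|<r$, and it is simple. The condition can always be met by choosing first $r$ and then $k$ sufficiently small. The same estimates apply to the shorted structure, where $\phi$ is restricted to $f=0$. We denote the shorted and open roots by $q_s$ and $q_o$.

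For $\sigma=-i\tau\sigma_0$, the root $q(\tau)$ is analytic on $\operatorname{Re}\tau\ge0$. It is real for real $\tau$, because $\Delta$ is then real on the real axis. Also $q=q_s+O(1/\tau)$, since the eliminated potential differs from the shorted one only through $[C_\infty+q^2\tau\sigma_0/\omega]^{-1}$. The argument of section V now applies to $q_s-q(\tau)$ and gives

$$
\int_0^\infty\kappa(x)\,\frac{dx}{x}=\frac\pi2\,(q_s-q_o),\qquad
q(\tau)=q_s-\frac2\pi\int_0^\infty\frac{x\,\kappa(x)\,dx}{x^2+\tau^2}. \tag{37}
$$

These relations are again exact.

For one layer with $q_o\ne q_s$, the response $C$ vanishes at $q_o$, and its only singularity in the disk is a simple pole at $q_s$. We may therefore write $C=C_\infty(q)B(q)(q-q_o)/(q-q_s)$ with $B$ analytic. This gives

$$
\frac{q_s-q}{q_s-q_o}=\frac1{1+i\sigma/\sigma_m},\qquad\sigma_m=\frac{\omega C_\infty(q)}{q^2}\,B(q). \tag{38}
$$

Now let $k\to0$ at fixed $r$. The function $\Delta$ is within $O(k^2)$ of its elastic value, so $q$, $q_s$ and $q_o$ all equal $q_0+O(k^2)$. On the circle $|\delta|=r$ the shorted problem has a bounded inverse, so $C/C_\infty=1+O(k^2)$ and $B=1+O(k^2)$ there. Cauchy's estimate then gives $B(q)-B(q_s)=O(k^4)$, uniformly in $\sigma$.

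## VII. AlGaAs Heterostructures

Consider propagation along [011] on a (100) surface. The shear horizontal polarization is decoupled by mirror symmetry.

We use the constants of Ref. [4]. For Al$_{0.3}$Ga$_{0.7}$As they are $(c_{11},c_{12},c_{44})=(12.24,\,5.65,\,5.91)$ in units of $10^{10}\,{\rm N/m^2}$, with $\epsilon=12.5\,\epsilon_0$ and $e_{14}=0.145\ {\rm C/m^2}$. Thus $k^2=e_{14}^2/\epsilon c_{44}<3.3\times10^{-3}$. In the same units, Stoneley's equation [4,20] places the elastic SAW at $4.35<\rho v^2<4.37$.

To bound $\Lambda$, consider a bulk wave with wavevector $q(1,0,s)$, and put $c_{11}'=\frac12(c_{11}+c_{12})+c_{44}$. At $Y\equiv\rho\omega^2/q^2=5.7$, the determinant of the bulk wave equation is

$$
(c_{11}'+c_{44}s^2-Y)(c_{44}+c_{11}s^2-Y)-(c_{12}+c_{44})^2s^2\approx72.3s^4-20.3s^2+1.92 .
$$

This and both diagonal factors are positive for all real $s$, so all bulk waves lie above $Y=5.7$.

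An elastic half space supports at most one surface wave below its bulk threshold [21]. This theorem applies to the sagittal polarization, because the decoupled polarization can be stiffened without affecting it. Equation (15) then allows $\Lambda=1.29\,\lambda_o$, and Eq. (2) holds for any number of electron layers and gates at any depths.

For one 2DEG, Eqs. (23) and (33) give

$$
1\le B(\lambda_s)<1.015,\qquad\left|\frac{B(\lambda_s)}{B(\lambda)}-1\right|<5\times10^{-5} \tag{39}
$$

at every depth. At fixed frequency we take $v_g=v$, $a=1.85$, $\Theta=0.23$ and $r=0.01$. The left side of Eq. (36) is then less than $0.014$ and the right side is $0.02$, so Eq. (37) is exact for this material.

Real samples contain layers of different composition. Let the Al fraction vary arbitrarily with depth between $0$ and $0.3$, with constants interpolated from those of Ref. [4]. The stiffness tensor lies between $0.993$ and $1.016$ times the one above, the density lies between $1$ and $1.108$ times, and $k^2<4\times10^{-3}$. The min–max principle now allows $\Lambda=1.14\,\lambda_o$.

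Equation (2), and with it Eqs. (3), (34) and (35), therefore holds for *every* such heterostructure. The two bounds in Eq. (39) become $1.033$ and $3\times10^{-4}$.

## VIII. Conclusion and Further Considerations

We have treated the coupling of a SAW to electron layers to all orders in the piezoelectric constants. Under Eq. (2) the wave exists, is unique, and lies in an optimal region fixed by three frequencies. Its attenuation obeys an exact sum rule and determines its response to complex conductivities.

For experiments on AlGaAs, the higher orders mainly renormalize two constants. They raise $\sigma_m$ by at most a few percent, so a much larger discrepancy between fitted and calculated values must have another source.

The sum rule provides a test with no adjustable parameters. It is unchanged when $\sigma$ is multiplied by a constant, so the conductivity need only be known up to a calibration factor. When the attenuation is plotted against the dc conductivity, a violation shows either that the SAW does not see a real conductivity proportional to the dc value, or that the model itself fails.

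The derivation of Eq. (28) uses Eq. (16) only at the frequency of the solution. It therefore also limits amplification. For carriers with drift velocity $v_d>0$ and diffusion constant $\mathcal D$, one has $\sigma=\sigma_0\omega/(\omega-qv_d+i\mathcal Dq^2)$. Then $\operatorname{Re}(i\sigma)$ is a positive multiple of $\mathcal Dq^2\operatorname{Re}\omega+qv_d\operatorname{Im}\omega$. Under Eq. (2), any growing wave with $\operatorname{Re}\omega>0$ and $|\omega|<\omega_s\Omega/\omega_o$ thus obeys Eq. (3).

The results have several limits. The optimal bounds concern the lowest coupled mode at fixed wavevector. For higher modes, and at fixed frequency, we have only the sufficient condition (36). Inductive conductivities are covered by Eqs. (21) and (23) but not by Eq. (3), since they allow a resonance with the plasmon. Leaky waves, lateral disorder, the deformation potential and nonlinear effects are not treated.

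## Appendix: Layered Media with Two Coupled Modes

Here we show that the responses used in Eq. (32) are limits of layered media. Take an orthotropic solid whose only piezoelectric coefficient is $\mathsf e_{xxy}=e(z)$. Only $u=u_y$ couples to the potential, and

$$
\begin{aligned}
c[u]&=\int(\mu_xq^2|u|^2+\mu_z|\partial_zu|^2)\,dz,\\
\epsilon[\phi]&=\int(\epsilon_xq^2|\phi|^2+\epsilon_z|\partial_z\phi|^2)\,dz,\\
e(\phi,u)&=q^2\int e\,\phi^*u\,dz .
\end{aligned}
$$

Choose a slab containing a thin 2DEG and two separated layers. Let $e$ equal the constants $e_1$ and $e_2$ in these layers and vanish elsewhere. Let $\mu_xq^2/\rho$ equal $\lambda_s$ in the first layer, $\Lambda$ in the second, and $2\Lambda$ elsewhere. Set $\mu_z=1/\eta$ in the two layers and $\mu_z=\eta$ elsewhere, and set $\epsilon_z=1/\eta$ in the slab.

As $\eta\to0$, the potential $\chi$ tends uniformly to one in the slab, and $C_\infty$ has a finite positive limit. A potential that vanishes on the 2DEG has $\int_{\rm slab}|\phi|^2dz=O(\eta)\,\epsilon[\phi]$. Hence $c_s[u]-c[u]=O(\eta)\,m[u]$.

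Dropping $\mu_z$ outside the two layers lowers $c$. For small $\eta$ the resulting form has two simple eigenvalues, $\lambda_s$ and $\Lambda$, belonging to uniform shear of each layer. The rest of its spectrum lies at or above $2\Lambda$. Conversely, trial functions that are constant on one layer and fall to zero within a distance $\sqrt\eta$ give upper bounds $\lambda_s+O(\sqrt\eta)$ and $\Lambda+O(\sqrt\eta)$. The two lowest shorted modes therefore converge to the two uniform shears.

The coupling $b(u)$ tends to $q^2\int eu\,dz$, which overlaps only these two modes. The weight of all other modes thus tends to zero. The limiting weights $|g|^2$ and $W$ are proportional to $e_1^2$ and $e_2^2$, and can be chosen freely.
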